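\documentclass[aps,pra,amsmath,amssymb,twocolumn]{revtex4-2}
\usepackage{braket}
\begin{document}

\title{High-order non-energy-eigenbasis measurements on an
ultra-strongly-coupled system with a pulsed linear resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how accurately the ground state of an ultra-strongly-coupled
light-matter system can be projected onto non-energy eigenstates by a
resonator whose coupling to the system is fixed and arbitrarily weak. We show
that a linear resonator is sufficient, and we construct a drive for which the
same photons suppress the tunneling of the qubit and record its state. The
drive does not depend on the system Hamiltonian, and the system itself is never
driven. For the full Rabi model and a peak photon number $n$, we prove that the
measurement error falls faster than any power of $n$ if the resonator is
lossless, and as $n^{-7/2}$, up to a logarithmic factor, if it is lossy. The
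ordinary Zeno mechanism gives $n^{-2}$. We also prove that, with loss, the
exponent $7/2$ cannot be improved by any drive of the same strength whose
duration is within a logarithmic factor of the shortest possible one.
\end{abstract}
\maketitle

An apparatus needs time to acquire information about the observable to which it
is coupled. If this observable does not commute with the system Hamiltonian, it
changes during that time. A weakly coupled detector therefore tends to measure
in the energy eigenbasis \cite{ashhab}, and other measurements are subject to
trade-offs between accuracy, duration and interaction strength
\cite{miyadera,nakajima}.

Ultra-strongly-coupled (USC) light-matter systems \cite{review,yoshihara} are a
natural setting for this problem. In their ground state the qubit is entangled
with virtual photons \cite{ashhabnori}. Measuring the persistent current of the
qubit would select one branch of this state, which is not an energy eigenstate.

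Endo \textit{et al.}~\cite{endo} studied such a measurement numerically, using
a constantly driven resonator whose photon number couples to the qubit with
strength $J$. When $J$ was about $1\%$ of the lowest transition frequency
$\omega_{\rm eff}$, a nonlinear resonator developed a strong classical
correlation with the system, while a linear one had little effect. However,
they obtained a projective measurement only for $J\approx\omega_{\rm eff}$.

Several other approaches are known. Stroboscopic and two-tone schemes measure a
transverse qubit component at weak coupling and with few photons
\cite{hacohen,eddins,lambert}. They address one known transition and rely on a
rotating wave approximation, whose corrections depend on the ratios of the
coupling and linewidth to the transition frequency. An indirect protocol for
persistent-current readout has also been proposed \cite{schondorf}.
Alternatively, the AC Stark shift of $n$ photons can freeze the qubit by the
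Zeno effect \cite{facchi,burgarth}, leaving a flip amplitude of order $1/n$ and
an error probability of order $n^{-2}$. A recent readout that quenches a
transverse coupling has an error of order $1/n$ \cite{delser}.

Faster convergence is known when a classical controller acts directly on the
system. Higher-order Zeno sequences reach arbitrary order with instantaneous
kicks, and second order with continuous fields \cite{dizaji}. Concatenated
dynamically corrected gates reach arbitrary order with bounded fields, for
bounded error Hamiltonians \cite{klv} (see also \cite{kim}). These results do
not cover the present problem. Here the only control field is the resonator,
which fluctuates, loses photons, and must end up entangled with the qubit.

In this paper, we keep the coupling, the photon loss and the coarse-grained
readout of Ref.~\cite{endo}, remove the nonlinearity, and shape the drive. We
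borrow from Khodjasteh, Lidar and Viola \cite{klv} the idea of cancelling the
error of a pulse against that of a stretched copy. Our contribution is a
measurement built on this idea, an error bound that includes the quantum
dynamics of the resonator, and a lower bound with the same exponent. The results
are analytical and asymptotic in $n$. They hold for every $J>0$, with no
two-level or rotating wave approximation for the USC system.

The paper proceeds as follows. First, we describe the system and the
measurement device, and define the drive. Second, we show how the qubit flips
cancel, and we bound the measurement error. Finally, we show that photon loss
prevents a better exponent for fast measurements. The longer derivations are in
the appendices.

\section{The ultra-strongly-coupled system and its ground state}

We describe the USC system by the Rabi Hamiltonian
\begin{align}
\hat H_{\rm Rabi}&=\frac{\omega_{\rm q}}{2}\hat\sigma_x+\hat H_0,\\
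\hat H_0&=g(\hat a+\hat a^\dag)\hat\sigma_z+\omega_{\rm r}\hat a^\dag\hat a,
\end{align}
with arbitrary $\omega_{\rm q},\omega_{\rm r}>0$ and $g\ge0$. We call $\hat a$
the cavity, to distinguish it from the measurement resonator. The observable to
be measured is $\hat\sigma_z$, with eigenstates $\ket{s}$ and projectors
$\hat\Pi_s$, where $s=\pm$.

The parity $\hat\sigma_xe^{i\pi\hat a^\dag\hat a}$ is conserved and exchanges
$\hat\Pi_+$ and $\hat\Pi_-$. The ground state therefore has the form
\begin{equation}
\ket{G}=\frac{1}{\sqrt2}\big(\ket{+}\ket{\varphi_+}+\ket{-}\ket{\varphi_-}\big).
\end{equation}
For $\omega_{\rm q}\ll\omega_{\rm r}$, the states $\ket{\varphi_\pm}$ are close,
up to phases, to the coherent states $\ket{\mp\alpha}$ with
$\alpha=g/\omega_{\rm r}$ \cite{ashhabnori}. We do not need this approximation.
We only assume that the initial cavity states have $Q$ functions with Gaussian
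tails,
\begin{equation}
|\braket{\zeta|\varphi}|\le A\,e^{-|\zeta|^2/4}
\label{tail}
\end{equation}
for all coherent states $\ket{\zeta}$ and some fixed $A\ge1$. The exact
$\ket{\varphi_\pm}$ have this property (see Appendix A).

\section{Using a linear resonator as a measurement device}

The resonator $\hat b$ starts in the vacuum. In the frame rotating at its
frequency, the model is
\begin{align}
\hat H&=\hat H_{\rm Rabi}+J\hat\sigma_z\hat b^\dag\hat b
-\tfrac12\big[f(t)\hat b^\dag+f^*(t)\hat b\big],\\
\dot{\hat\rho}&=-i[\hat H,\hat\rho]+\frac{\kappa}{2}\big(2\hat b\hat\rho\hat b^\dag
-\hat b^\dag\hat b\hat\rho-\hat\rho\hat b^\dag\hat b\big),
\label{master}
\end{align}
where $f(t)$ is the drive and $\kappa$ is the photon loss rate. We separate the
classical field by writing $\hat b=\beta(t)+\hat d$, with
\begin{equation}
\dot\beta=-\frac{\kappa}{2}\beta+\frac{i}{2}f,\qquad\beta(0)=0.
\label{beta}
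\end{equation}
Equation (\ref{master}) then holds exactly with $\hat d$ in place of $\hat b$
and with the Hamiltonian
\begin{equation}
\hat H'=\hat H_{\rm Rabi}+J\hat\sigma_z\big(|\beta|^2+\beta^*\hat d
+\beta\hat d^\dag+\hat d^\dag\hat d\big).
\label{displaced}
\end{equation}
The term $J|\beta|^2\hat\sigma_z$ is the AC Stark shift. The terms linear in
$\hat d$ displace the resonator in a direction set by the qubit. We use real
drives $f=2\dot r+\kappa r$, for which $\beta=ir(t)$, and we call
$n=\max_t|\beta|^2$ the peak photon number.

\subsection{Coarse-grained readout and measurement error}

At the final time $T$ we measure the sign of the quadrature
$\hat x=(\hat b+\hat b^\dag)/2$, blurred by Gaussian noise of variance
$\sigma^2$, as in Ref.~\cite{endo}. The two outcomes correspond to
\begin{equation}
\hat M_\pm=\frac12\,{\rm erfc}\Big(\mp\frac{\hat x}{\sqrt2\sigma}\Big).
\end{equation}
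Let $\hat\rho_{s,\varphi}(T)$ be the state that evolves from
$\ket{s}\ket{\varphi}$. We define the measurement error as
\begin{equation}
\varepsilon=\sup_{s,\varphi}\,{\rm Tr}\big[(1-\hat\Pi_s\hat M_s)
\hat\rho_{s,\varphi}(T)\big],
\end{equation}
where $\varphi$ ranges over the normalized states satisfying Eq.~(\ref{tail}).
A run thus counts as correct only if the outcome and the final qubit state both
agree with the \emph{initial} value of $\hat\sigma_z$.

Below, $C$ and $c$ denote positive constants that may change from line to line.
They depend only on $\omega_{\rm q}$, $\omega_{\rm r}$, $g$, $J$, $\kappa$,
$\sigma$ and $A$. All bounds hold for $n$ above a threshold that depends on the
same parameters.

\subsection{Pulse sequence}

The elementary pulse $P_0(z)$ is
\begin{equation}
r(t)=\frac1z\sin\frac{Jt}{z^2},\qquad 0\le t\le\frac{\pi z^2}{J}.
\end{equation}
For every $z>0$ it satisfies $J\int r^2dt=\pi/2$, so its Stark shift rotates the
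qubit by $\pi$ about the $z$ axis. It also satisfies $J\int r\,dt=2z$, so it
displaces the resonator by about $2z\hat\sigma_z$.

We build blocks of $3^k$ consecutive pulses by the rule
\begin{align}
P_{k+1}(z)&=P_k(z)\,P_k(\lambda_kz)\,P_k(z),\label{rule}\\
\lambda_k&=2^{1/(k+2)}.
\end{align}
For example, $P_1$ consists of three pulses, the middle one being twice as long
as the others and containing half as many photons. This choice of stretch factor
follows Ref.~\cite{klv}. The rule also resembles Yoshida's composition
\cite{yoshida}, but all durations here are positive.

The complete drive consists of $m$ copies of $P_k(z_0)$, with $z_0=n^{-1/2}$.
Since $\lambda_k>1$, its peak photon number is $n$, and
$|f|\le2Jn^{3/2}+\kappa\sqrt n$. The block duration $\tau$ and the total
displacement $D=J\int_0^Tr\,dt$ are
\begin{equation}
\tau=\frac{\pi\Lambda_k}{Jn},\qquad D=\frac{2m\Gamma_k}{\sqrt n},
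\label{tauD}
\end{equation}
where $\Lambda_k=\prod_{j=0}^{k-1}(2+\lambda_j^2)$ and
$\Gamma_k=\prod_{j=0}^{k-1}(2+\lambda_j)$ are both at most $4^k$. Because
$\Lambda_k/\Gamma_k\le\prod_j\lambda_j\le k+1$, the total duration obeys
\begin{equation}
T=m\tau\le\frac{\pi(k+1)D}{2J\sqrt n}.
\label{time}
\end{equation}
We always choose $k$ and $m$ such that
\begin{equation}
16^k\le\sqrt n,\qquad\sqrt{\ln n}\le D\le\ln^2n.
\label{range}
\end{equation}
In this range $D\to\infty$ and $TD^2\to0$ as $n\to\infty$, and $D$ can be
adjusted in steps of at most $2n^{-1/4}$.

\section{Full dynamics of the USC system and linear measurement device}

Between photon losses, the state evolves under
$\hat H'-i\kappa\hat d^\dag\hat d/2$. During $P_0(z)$, in terms of
$u=Jt/z^2\in[0,\pi]$, the generator of this evolution is
\begin{align}
&\hat\sigma_z\sin^2u+iz\,\hat\sigma_z(\hat d^\dag-\hat d)\sin u\nonumber\\
&\quad+\frac{z^2}{J}\Big[\hat H_{\rm Rabi}
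+\Big(J\hat\sigma_z-\frac{i\kappa}{2}\Big)\hat d^\dag\hat d\Big].
\label{generator}
\end{align}
The quantum fluctuations of the resonator and the dynamics of the USC system are
thus controlled by one small parameter.

Let $\hat K_k(z)$ be the resulting propagator for $P_k(z)$, expanded in powers
of $z$. Let $\hat K_k^\perp$ be its part that anticommutes with $\hat\sigma_z$,
that is, the part that flips the qubit. We claim that
\begin{equation}
\hat K_k(0)=\pm i\hat\sigma_z,\qquad\hat K_k^\perp(z)=O(z^{k+2}).
\label{order}
\end{equation}
For $k=0$ this follows from Eq.~(\ref{generator}), where $\hat\sigma_x$ appears
only at order $z^2$. Suppose that it holds for $k$, and write
$\hat K_k^\perp=z^{k+2}\hat E+O(z^{k+3})$. A term in the product
$\hat K_k(z)\hat K_k(\lambda_kz)\hat K_k(z)$ flips the qubit only if it contains
one or three factors $\hat K_k^\perp$. Hence the coefficient of $z^{k+2}$ in
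$\hat K_{k+1}^\perp$ is
\begin{equation}
-\big(\hat E+\lambda_k^{k+2}\hat\sigma_z\hat E\hat\sigma_z+\hat E\big)
=(\lambda_k^{k+2}-2)\hat E=0.
\end{equation}
Also, $\hat K_{k+1}(0)=\hat K_k(0)^3=\mp i\hat\sigma_z$. This proves
Eq.~(\ref{order}). The flips cancel because successive $\pi$ rotations reverse
their sign. The displacements commute with these rotations, and so they add up.

In Appendices B--D we turn this cancellation into a bound for the full master
equation:
\begin{align}
\varepsilon\le\bar\varepsilon\equiv C\bigg[&e^{-D^2/(8\sigma^2+2)}
+D^2n\Big(\frac{16^kD^2}{n}\Big)^{k+2}\nonumber\\
&+(k+1)\,256^kD\,\frac{\kappa\,\omega_{\rm q}^2}{J^3n^{7/2}}\bigg].
\label{main}
\end{align}
The three terms come from the readout noise, the uncancelled flips, and photon
loss, respectively.

For a lossy resonator we take $k=3$ and the smallest $m$ for which
$D^2\ge4(8\sigma^2+2)\ln n$. The first two terms are then $O(n^{-4}\ln^6n)$, and
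we obtain
\begin{equation}
\varepsilon\le C\,\frac{\sqrt{\ln n}}{n^{7/2}},\qquad
T\le C\sqrt{\frac{\ln n}{n}}.
\label{lossy}
\end{equation}
For $\kappa=0$ we take $k=\lfloor\ln n/(2\ln16)\rfloor$ and the smallest $m$ for
which $D^2\ge(8\sigma^2+2)\ln^2n$. The second term is at most
$D^2n(D^2/\sqrt n)^{k+2}$, whose logarithm is $-[1+o(1)]\ln^2n/(4\ln16)$. Since
$4\ln16<12$, we obtain
\begin{equation}
\varepsilon\le\exp\Big(-\frac{\ln^2n}{12}\Big)\qquad(\kappa=0).
\label{lossless}
\end{equation}
Neither result restricts the ratio $J/\omega_{\rm q}$ or the coarse-graining
width $\sigma$.

\subsection{Projection of the ground state}

Consider an initial state $\sum_sc_s\ket{s}\ket{\varphi_s}$. An ideal
measurement with outcome $s$, followed by evolution without tunneling, would
leave the USC system in
\begin{equation}
\ket{\chi_s}=e^{-i\hat H_0T}\ket{s}\ket{\varphi_s}.
\end{equation}
Let $p_s$ be the actual probability of this outcome, and let $\hat\rho_s$ be the
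actual conditional state of the qubit and cavity. We show in Appendix D that
\begin{align}
\big|p_s-|c_s|^2\big|&\le C\sqrt{\bar\varepsilon},\label{born}\\
p_s\big(1-\bra{\chi_s}\hat\rho_s\ket{\chi_s}\big)
&\le C(\bar\varepsilon+T^2\tau^4).\label{state}
\end{align}
For the sequence leading to Eq.~(\ref{lossy}), $T^2\tau^4=O(n^{-5}\ln n)$. Each
branch of $\ket{G}$ is therefore selected with probability approaching $1/2$,
and with infidelity $O(n^{-7/2}\sqrt{\ln n})$.

\subsection{Two-level approximation and other systems}

Equation (\ref{main}) also holds for any bounded system Hamiltonian and any
observable with eigenvalues $\pm1$ that couples to $J\hat b^\dag\hat b$. To see
this, split the Hamiltonian into a part $\hat H_0$ that commutes with the
observable and a part $\hat V$ that anticommutes with it. In the path sum of
Appendix B, each flip then has weight at most $\|\hat V\|$ in place of
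$\omega_{\rm q}/2$. The resonator estimates are unchanged. The cavity estimate in
Appendix C is replaced by the factor $\exp(\pi\|\hat H_0\|/JD^2)$, and
Eq.~(\ref{tail}) is not needed.

In particular, the same drive measures $\ket{G}\bra{E}+\ket{E}\bra{G}$ in the
two-level model of Ref.~\cite{endo}, where $\ket{E}$ is the first excited state.
In that case $\omega_{\rm q}$ is replaced by
$\omega_{\rm eff}=\omega_{\rm q}e^{-2\alpha^2}$.

\subsection{Comparison to a constant drive}

The improvement is not simply due to a stronger drive. Consider a constant
resonant drive of the same strength, $f=2Jn^{3/2}$. At short times
$|\beta|=ft/2$, and the qubit can tunnel while the resonator fills. Lowest-order
perturbation theory in $\omega_{\rm q}$ gives the flip probability
\begin{equation}
\frac{\omega_{\rm q}^2}{4}\bigg|\int_0^\infty e^{iJf^2t^3/6}dt\bigg|^2
\approx0.26\Big(\frac{\omega_{\rm q}}{Jn}\Big)^2.
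\end{equation}
This estimate, which we use only for comparison, is the usual Zeno scaling.
Equation (\ref{lossy}) gains a factor of order $n^{3/2}$ over it, up to the
logarithm.

\section{Limit imposed by photon loss}

The exponent $7/2$ has a simple origin. Within a block, the flip amplitude is
temporarily of order $\omega_{\rm q}/Jn$, and a flip changes the resonator
amplitude by about $n^{-1/2}$. A photon lost at that moment carries away a trace
of the flip, which later pulses cannot erase. The square of the product of these
two factors, multiplied by $\kappa T\sim\kappa/J\sqrt n$, gives the last term of
Eq.~(\ref{main}).

This limit is not specific to our sequence. Let $\kappa>0$, and consider any
complex drive with
\begin{equation}
|\beta|^2\le n,\qquad|f|\le3Jn^{3/2},\qquad T\le\frac{L}{J\sqrt n},
\label{class}
\end{equation}
where $1\le L\le\ln^2n$, followed by any two-outcome measurement of the
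resonator. This includes detuned and multi-tone drives. We prove in Appendix E
that
\begin{equation}
\varepsilon\ge\frac{c}{L^6\,n^{7/2}},
\label{lower}
\end{equation}
and that $\varepsilon\ge2/5$ if $T<1/(20J\sqrt n)$. Our sequence satisfies
Eq.~(\ref{class}) with $L=O(\sqrt{\ln n})$. Up to logarithmic factors, it is
therefore as fast as possible, and as accurate as possible at that speed. We
have not proved a lower bound for much slower drives.

\section{Conclusions}

We have shown that a projective non-energy-eigenbasis measurement on a USC
system needs neither a nonlinear resonator nor a coupling $J$ comparable to the
system energies. With a shaped drive, a linear resonator achieves an error below
any power of $1/n$ in the absence of loss. With loss the error scales as
$n^{-7/2}$ up to logarithms, and this exponent is optimal among the drives in
Eq.~(\ref{class}).

The cost is a large photon number, since the Stark shift $Jn$ must exceed the
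system frequencies. For the parameters of Ref.~\cite{endo},
$\omega_{\rm eff}/J\approx94$ and $\omega_{\rm r}/J\approx6.7\times10^3$. Our
constants are not optimized, and we claim no advantage over two-tone readout at
small $n$. We have also assumed exact pulse areas, an exactly linear resonator
and no intrinsic decay of the USC system. In a given device these effects will
determine the largest useful $n$.

\section*{Appendix A: Tail of the ground state}

Let $G_N$ be the $N$-photon component of $\ket{G}$, and let $E_0$ be the ground
state energy. The eigenvalue equation reads
\begin{align}
&\Big(\omega_{\rm r}N-E_0+\frac{\omega_{\rm q}}{2}\hat\sigma_x\Big)G_N\nonumber\\
&\qquad=-g\hat\sigma_z\big(\sqrt N\,G_{N-1}+\sqrt{N+1}\,G_{N+1}\big).
\end{align}
For large $N$ this gives
$\|G_N\|\le CN^{-1/2}\max(\|G_{N-1}\|,\|G_{N+1}\|)$. Hence
$\sup_{N'\ge N}\|G_{N'}\|$ shrinks by a factor $CN^{-1/2}$ at each step, and
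$\|e^{\hat a^\dag\hat a}G\|$ is finite. Moreover,
\begin{equation}
\|e^{-\hat a^\dag\hat a}\ket{\zeta}\|=e^{-(1-e^{-2})|\zeta|^2/2}
\le e^{-|\zeta|^2/4}.
\end{equation}
The Cauchy-Schwarz inequality now gives Eq.~(\ref{tail}) for $\varphi_\pm$, with
$A=\sqrt2\,\|e^{\hat a^\dag\hat a}G\|$.

\section*{Appendix B: Sum over qubit paths}

We combine the quantum-jump expansion \cite{plenio} with the standard expansion
in tunneling events \cite{leggett}. Let $\hat K(t,t')$ be the propagator of
$\hat H'-i\kappa\hat d^\dag\hat d/2$, which has norm at most one. For the
initial state $\ket{\rm in}=\ket{s}\ket{\varphi}\ket{0}$, the solution of the
master equation has a purification $\Psi(t)$ with components
\begin{equation}
\kappa^{\ell/2}\hat K(t,t_\ell)\,\hat d\cdots\hat d\,\hat K(t_1,0)\ket{\rm in},
\label{jumps}
\end{equation}
one for each list of jump times $t_1<\dots<t_\ell$. Inner products are summed
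over $\ell$ and integrated over these times, which describe the emitted field.
The evolution of $\Psi$ preserves inner products.

We now expand in the bounded operator $\omega_{\rm q}\hat\sigma_x/2$. A path $p$
is a function $s(t)=\pm1$ that starts at $s$. A path with $\nu$ flips carries
the factor $(-i\omega_{\rm q}/2)^\nu$, and its flip times are integrated over.
By the \emph{weight} of a set of paths we mean the integral of the modulus of
this factor. On an interval of length $t$, the paths with odd and even $\nu$
have weights $\sinh(\omega_{\rm q}t/2)$ and $\cosh(\omega_{\rm q}t/2)$. The total
weight is $e^{\omega_{\rm q}T/2}\le2$ for large $n$.

For a fixed path, both modes are linear and independent. The path contributes a
normalized product state of the qubit, cavity, resonator and emitted field. The
cavity is in the state $\hat W_p\ket{\varphi}$, where $\hat W_p$ is generated by
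$\omega_{\rm r}\hat a^\dag\hat a+gs(t)(\hat a+\hat a^\dag)$. The mode $\hat d$
is in a coherent state $\ket{\gamma_p(t)}$, with
\begin{equation}
\dot\gamma_p=-iJs(t)(\beta+\gamma_p)-\frac{\kappa}{2}\gamma_p,
\qquad\gamma_p(0)=0.
\label{gamma}
\end{equation}
A jump at $t_i$ only multiplies the component (\ref{jumps}) by
$\sqrt\kappa\,\gamma_p(t_i)$. Rotation and damping do not increase $|\gamma_p|$,
so
\begin{equation}
|\gamma_p(t)|\le I(t)\equiv J\int_0^t|\beta|\,dt'.
\label{amplitude}
\end{equation}
For our sequence, $I(T)=D$.

\section*{Appendix C: Derivation of the bound on qubit flips}

Let $\Psi^0$ be the part of $\Psi=\Psi(T)$ due to paths with an even number of
flips in every block. Then $\Psi-\Psi^0=\sum_{j=1}^mX_j$, where $X_j$ collects
the paths whose first block with an odd number of flips is block $j$.

Fix $\ell$ jump times, of which $\ell_j$ lie in block $j$. We write the
corresponding component of $X_j$ as $X_j'+X_j''$. Here $X_j'$ is obtained by
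replacing $\gamma_p(t_i)$, for each jump in block $j$, by the value of
$\gamma_p$ at the start of that block.

\subsection{Photon loss within a block}

By Eqs.~(\ref{tauD}), (\ref{gamma}) and (\ref{amplitude}), $\gamma_p$ changes
within one block by at most
\begin{equation}
\eta=\frac{2\Gamma_k}{\sqrt n}+\Big(J+\frac\kappa2\Big)D\tau
\le\frac{C\,4^k}{\sqrt n}.
\end{equation}
The replacement therefore changes $\prod_i\gamma_p(t_i)$ by at most
$\ell_j\eta D^{\ell-1}$. The paths in $X_j$ have weight at most
$2\sinh(\omega_{\rm q}\tau/2)\le2\omega_{\rm q}\tau$. Thus
\begin{equation}
\|X_j''\|\le2\kappa^{\ell/2}\ell_jD^{\ell-1}\eta\,\omega_{\rm q}\tau.
\label{second}
\end{equation}

\subsection{Remainder of the expansion in $z$}

In $X_j'$, the jumps of block $j$ have in effect been moved to its start. Hence
$X_j'=F(z_0)$, where
\begin{equation}
F(z)=\hat U_>\,\hat K_k^\perp(z)\,(\sqrt\kappa\,\hat d)^{\ell_j}\,
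\hat U_<\ket{\rm in}.
\end{equation}
The operator $\hat U_<$ contains the earlier blocks with their jumps, and a
projector $\hat\Pi_s$ after each block. The operator $\hat U_>$ contains the
later blocks with their jumps. We keep both fixed, and let $z$ vary in the
complex disc $|z|\le R=1/(4^kD)$. By Eq.~(\ref{range}), $z_0<R$.

First let the cavity start in a coherent state $\ket{\zeta}$, and fix a path. In
block $j$, each mode $\hat o=\hat a,\hat d$ has a generator
$\mu_0\hat o^\dag\hat o+\mu_+\hat o^\dag+\mu_-\hat o$, with complex coefficients
given by Eq.~(\ref{generator}). A multiple of a coherent state remains such a
multiple. Its amplitude $\gamma$ and norm $\mathcal N$ obey
\begin{align}
\frac{d\gamma}{du}&=-i(\mu_0\gamma+\mu_+),\\
\frac{d\ln\mathcal N}{du}&={\rm Im}\big(\mu_0|\gamma|^2+\mu_+\gamma^*
+\mu_-\gamma\big).
\label{norm}
\end{align}
For the resonator, the integrals of $|\mu_\pm|$ over the block are at most
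$2\Gamma_kR\le2/D$. The integral of $|\mu_0|$ is at most
$C\Lambda_kR^2\le C/D^2$. For the cavity, all three integrals are at most
$C/D^2$.

It follows that the resonator amplitude stays below
$(D+2/D)e^{C/D^2}\le2D$ during the whole sequence. The cavity amplitude is at
most $|\zeta|+gT$ before block $j$, and at most $2(|\zeta|+1)$ within it. By
Eq.~(\ref{norm}), block $j$ increases the norm by at most
\begin{equation}
\exp\Big[C+\frac{C(1+|\zeta|)^2}{D^2}\Big]\le Ce^{|\zeta|^2/8}.
\end{equation}
Each jump contributes at most $2D\sqrt\kappa$. The paths in block $j$ have
weight at most $\exp(\pi\omega_{\rm q}\Lambda_kR^2/2J)\le C$.

We now sum over paths and use
$\ket{\varphi}=\pi^{-1}\int d^2\zeta\,\ket{\zeta}\braket{\zeta|\varphi}$. By
Eq.~(\ref{tail}), the integral converges uniformly in the disc, and
\begin{equation}
\|F(z)\|\le C\kappa^{\ell/2}(2D)^\ell.
\end{equation}
Each term is analytic in $z$, so $F$ is analytic and can be differentiated term
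by term. Its Taylor series is therefore obtained by inserting the power series
of $\hat K_k^\perp$, and it starts at order $z^{k+2}$ by Eq.~(\ref{order}). The
maximum principle applied to $F(z)/z^{k+2}$ gives
\begin{equation}
\|X_j'\|\le C\kappa^{\ell/2}(2D)^\ell(z_0/R)^{k+2}.
\label{first}
\end{equation}

Finally, we add Eqs.~(\ref{second}) and (\ref{first}) over $j$, using
$\sum_j\ell_j=\ell$. We square the result, integrate over the jump times, whose
volume is $T^\ell/\ell!$, and sum over $\ell$:
\begin{align}
\|\Psi-\Psi^0\|^2\le Ce^{4\kappa TD^2}\big[&m^2(z_0/R)^{2k+4}\nonumber\\
+\kappa T(1+\kappa TD^2)&\,\eta^2\omega_{\rm q}^2\tau^2\big].
\label{flips}
\end{align}
Here $TD^2\to0$, $m^2\le D^2n$, and $(z_0/R)^2=16^kD^2/n$. With
Eqs.~(\ref{tauD}) and (\ref{time}), this gives the last two terms of
Eq.~(\ref{main}).

\section*{Appendix D: Readout and post-measurement state}

Call a block \emph{disturbed} if the path flips in it, and set
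$w=\cosh(\omega_{\rm q}\tau/2)-1\le C\tau^2$. The paths in $\Psi^0$ with $N$
disturbed blocks have weight $\binom mNw^N$.

With $\beta=ir$, Eq.~(\ref{gamma}) shows that $\gamma_p(T)$ differs from
$J\int_0^Ts(t)r(t)dt$ by at most $(J+\kappa/2)TD\le D/4$. Each block contributes
$D/m$ to $J\int r\,dt$, and $s(t)=s$ in undisturbed blocks. For $N\le m/8$ we
therefore have
\begin{equation}
s\,{\rm Re}\,\gamma_p(T)\ge D-\frac{2ND}{m}-\frac D4\ge\frac D2.
\end{equation}
Since $\beta(T)=0$, the blurred quadrature for such a path is Gaussian, with mean
${\rm Re}\,\gamma_p(T)$ and variance $\sigma^2+1/4$. It has the wrong sign with
probability at most $e^{-D^2/(8\sigma^2+2)}$.

The remaining paths have weight at most $2^mw^{m/8}\le e^{-m}\le e^{-D^2}$,
because $w\to0$ and $m\ge Dn^{1/4}/2$. The triangle inequality gives
\begin{equation}
\|\hat M_{-s}^{1/2}\Psi^0\|^2\le Ce^{-D^2/(8\sigma^2+2)}.
\end{equation}
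As $\hat\Pi_s\Psi^0=\Psi^0$, the error probability is at most
$2\|\Psi-\Psi^0\|^2+2\|\hat M_{-s}^{1/2}\Psi^0\|^2$. Together with
Eq.~(\ref{flips}), this proves Eq.~(\ref{main}).

Next, let $\hat W_0$ be the cavity propagator for the path without flips. For a
path with $N$ disturbed blocks, the generators of $\hat W_p$ and $\hat W_0$
differ by $\pm2g(\hat a+\hat a^\dag)$ for a time at most $N\tau$. Equation
(\ref{tail}) implies $\|(\hat a+\hat a^\dag)\hat W_0(t)\varphi\|\le C$, so
$\|(\hat W_p-\hat W_0)\varphi\|\le CN\tau$. Hence
\begin{align}
\big\|(1-\ket{\chi_s}\bra{\chi_s})\Psi^0\big\|
&\le C\tau\sum_NN\binom mNw^N\nonumber\\
&\le C\tau mw\le CT\tau^2.
\label{cavity}
\end{align}
For a superposition, the final state is $\sum_sc_s\Psi_s$, where $\Psi_s$
evolves from $\ket{s}\ket{\varphi_s}$. The vectors $(1-\hat M_s^{1/2})\Psi_s$,
$\hat M_s^{1/2}\Psi_{-s}$ and $\Psi_s-\Psi_s^0$ all have norm at most
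$\sqrt{\bar\varepsilon}$. Therefore
\begin{equation}
\Big\|\hat M_s^{1/2}\sum_{s'}c_{s'}\Psi_{s'}-c_s\Psi_s^0\Big\|
\le3\sqrt{\bar\varepsilon}.
\end{equation}
Taking norms gives Eq.~(\ref{born}). Applying $1-\ket{\chi_s}\bra{\chi_s}$ and
using Eq.~(\ref{cavity}) gives Eq.~(\ref{state}).

\section*{Appendix E: Derivation of the lower bound}

Take any drive satisfying Eq.~(\ref{class}). By Eq.~(\ref{beta}),
$|\dot\beta|\le2Jn^{3/2}$ for large $n$. Let $\Psi_\pm(t)$ evolve from
$\ket{\pm}\ket{0}\ket{0}$. In this appendix we write
\begin{equation}
\langle\hat O\rangle=\bra{\Psi_-(t)}\hat O\ket{\Psi_+(t)},
\end{equation}
so that $\langle1\rangle=0$. We set $y=\langle\hat d\rangle$ and
$v=\langle\hat\sigma_z\rangle$. We show that a small error requires a small $y$,
and that the equations of motion do not allow $y$ to be too small.

\subsection{Minimum duration}

Let $\theta(t)=J\int_0^t|\beta|^2dt'$, and consider the trial state
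$e^{-is\theta}\ket{s}\ket{0}\ket{0}$ with no jumps. It is annihilated by
$\hat d$. It solves the Schr\"odinger equation for $\hat H'$ up to a term of
norm at most $J|\beta|+g+\omega_{\rm q}/2$. Its distance from $\Psi_s(t)$ is
therefore at most $I(t)+(g+\omega_{\rm q}/2)t$. For large $n$ this is at most
$1/10$ as long as $I(t)\le1/20$.

If $I(T)<1/20$, the two final resonator states are within trace distance $1/5$
of each other, and so $\varepsilon\ge2/5$. This covers all drives with
$T<1/(20J\sqrt n)$. Otherwise, choose $t_*$ with $I(t_*)=1/20$. For $t\le t_*$,
the trial states give
\begin{equation}
\big|\langle\hat\sigma_y\rangle-ie^{-2i\theta}\big|\le1/5.
\label{sy}
\end{equation}

\subsection{Information in the emitted field}

The following step is an approximate form of the error-correction condition of
Knill and Laflamme \cite{knill}. Let $\hat c_u$ annihilate an emitted photon in
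a normalized mode $u(t)$ supported on $[0,t_*]$. By Eq.~(\ref{jumps}), removing
a photon emitted at time $t$ inserts $\sqrt\kappa\,\hat d$ at that time. The
later evolution preserves inner products, so
\begin{equation}
\bra{\Psi_-(T)}\hat c_u\ket{\Psi_+(T)}=\sqrt\kappa\int_0^{t_*}u^*y\,dt.
\end{equation}
We insert $\hat\Pi_++\hat\Pi_-$ on the left. These projectors commute with
$\hat c_u$, and $\|\hat\Pi_{-s}\Psi_s(T)\|\le\sqrt\varepsilon$. The left side is
thus at most $\sqrt\varepsilon\,(\|\hat c_u\Psi_+\|+\|\hat c_u^\dag\Psi_-\|)$ in
modulus.

By Eq.~(\ref{amplitude}), $\|\hat d\Psi_\pm(t)\|\le1/10$ for $t\le t_*$, so the
mean number of jumps before $t_*$ is less than one. The two norms are therefore
at most $1$ and $\sqrt2$. Choosing $u\propto y$, we find
\begin{equation}
\kappa\int_0^{t_*}|y|^2dt\le6\varepsilon.
\label{emitted}
\end{equation}

\subsection{Equations of motion}

The operator $\ket{\Psi_+}\bra{\Psi_-}$, traced over the emitted field, obeys the
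master equation. Hence
\begin{align}
\dot v&=\omega_{\rm q}\langle\hat\sigma_y\rangle,\label{vdot}\\
\dot y&=-iJ\big(\beta v+\langle\hat\sigma_z\hat d\rangle\big)-\frac\kappa2y.
\label{ydot}
\end{align}
Let $\gamma(t)$ solve Eq.~(\ref{gamma}) with $s(t)=+1$, and define
$B=\beta+\gamma$ and $\xi=\langle(1+\hat\sigma_z)(\hat d-\gamma)\rangle$. Then
$\langle\hat\sigma_z\hat d\rangle=\xi-y+\gamma v$, and Eq.~(\ref{ydot}) becomes
\begin{equation}
Bv=\frac iJ\Big[\dot y+\Big(\frac\kappa2-iJ\Big)y\Big]-\xi.
\label{Bv}
\end{equation}
In the path sum for $\Psi_+$, the operator $(1+\hat\sigma_z)(\hat d-\gamma)$
annihilates the path without flips and all paths with an odd number of flips.
The other paths have weight at most $CT^2$, so $|\xi|\le CL^2/n$ for $t\le t_*$.

Set $\beta_0=\sqrt n/(40L)$, and let $S$ be the set of times $t\le t_*$ at which
$|\beta|\ge\beta_0$. The other times contribute at most $J\beta_0T\le1/40$ to
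$I(t_*)$. Hence $S$ has length $|S|\ge1/(40J\sqrt n)$.

Divide $[0,t_*]$ into equal windows whose length $\Delta$ lies between
$1/(640LJn)$ and $1/(320LJn)$. At least $|S|/\Delta$ windows meet $S$. In such a
window $[t_0,t_0+\Delta]$, $\beta$ changes by at most $\beta_0/4$. Since
$|\gamma|\le1/20$, we have $|B|\ge\beta_0/2$ and $|\dot B|\le C\beta_0/\Delta$.
Also, $\theta$ changes by at most $1/320$. By Eq.~(\ref{sy}),
$\langle\hat\sigma_y\rangle$ then stays within $1/2$ of a constant of unit
modulus.

We multiply Eq.~(\ref{vdot}) by $h(t)=\sin^2[\pi(t-t_0)/\Delta]$ and integrate
over the window. Both $h$ and $\dot h$ vanish at its ends. Integrating by parts,
substituting Eq.~(\ref{Bv}), and integrating by parts again, we obtain
\begin{equation}
\frac{\omega_{\rm q}\Delta}{4}\le\Big|\int\dot h\,v\,dt\Big|
\le\frac{C}{\beta_0\Delta^2}\int|y|\,dt+\frac{C\max|\xi|}{\beta_0}.
\end{equation}
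The last term is $O(L^3n^{-3/2})$, which is less than half of the left side for
large $n$. Thus $\int|y|\,dt\ge c\beta_0\Delta^3$, and the Cauchy-Schwarz
inequality gives $\int|y|^2dt\ge c\beta_0^2\Delta^5$ in each such window. Summing
over these windows, we find
\begin{equation}
\int_0^{t_*}|y|^2dt\ge c\,\beta_0^2\Delta^4|S|\ge\frac{c}{L^6n^{7/2}}.
\end{equation}
Together with Eq.~(\ref{emitted}), this proves Eq.~(\ref{lower}).

\end{document}
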